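\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\R^n}}
\newcommand{\E}{\mathbb E}
\newcommand{\measures}{{\mathcal M}^*}
\newcommand{\trig}{\mathcal T_S}

\begin{document}

\title[The extended Carleman theorem]{The extended Carleman theorem\\ and products of Taylor polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of de~Jeu's extended Carleman theorem: a measure on $\Rn$ satisfying Carleman's condition in $n$ independent directions is determinate, and both the polynomials and the exponentials with frequencies in a somewhere dense set span dense subspaces of its $L_p$-spaces for $1\leq p<\infty$. The proof approximates $e^{itx}$ by an explicit product of Taylor polynomials whose orders are distinct powers of two. It uses no quasi-analytic classes, complex analysis, orthogonal polynomials or operator theory.

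De~Jeu's two main theorems on quasi-analytic weights, for measures on $\Rn$ and on a cone, are then derived in full, as are his radial integral criteria.
\end{abstract}

\maketitle

\section{Introduction and overview}

Write $(x,y)$ and $|x|$ for the Euclidean inner product and norm on $\Rn$. Unless called complex, measures are positive Borel measures that are finite on compact sets; we disregard the zero measure. The class $\measures$ consists of the measures for which every polynomial is integrable. Call $\mu$ \emph{determinate} if it belongs to $\measures$ and no other member of $\measures$ has the same moments. Put $e_{i\lambda}(x)=e^{i(\lambda,x)}$, and for $S\subset\Rn$ let $\trig$ be the complex span of the $e_{i\lambda}$ with $\lambda\in S$. The set $S$ is \emph{somewhere dense} if its closure has an interior point. We use the conventions $1/0=\infty$ and $1/\infty=0$.

Carleman \cite{Carleman} showed that a measure on $\R$ with moments $s(m)$ is determinate when $\sum_m s(2m)^{-1/2m}=\infty$. Nussbaum \cite{Nussbaum} carried this over to $\Rn$, and Berg and Christensen \cite{BC} obtained, on $\R$, the density of the polynomials in $L_p$ for every finite $p$. The \emph{extended Carleman theorem} of de~Jeu \cite[Theorem~2.3]{deJeu} gives determinacy, density of the polynomials and density of the spaces $\trig$ in all dimensions. It is the source of the integral criteria in \cite{deJeu}, and its proof there rests on a multidimensional Denjoy--Carleman theorem from \cite{deJeu2}.

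Our purpose is to prove this theorem by a direct computation. Everything follows once $e^{itx}$ can be approximated by polynomials. Its Taylor series will not do, since under Carleman's condition the characteristic function need not be analytic. Instead we split $t$ into pieces $t_d$, indexed by finitely many powers of two, and take
\begin{equation}\label{eq:P}
P(x)=\prod_d T_d(it_dx),\qquad\text{where } T_d(z)=\sum_{k=0}^{d-1}\frac{z^k}{k!}.
\end{equation}
Each factor is $e^{it_dx}$ up to an error of order $|x|^d$. By uniqueness of binary expansions, each power of $|x|$ occurs at most once in the resulting bound for the total error. Carleman's condition ensures that pieces small enough to make this bound negligible can still add up to any given $t$.

Products of Taylor polynomials with doubling orders were used for a different purpose by Bakshi, Liu, Moitra and Tang \cite{BLMT}. What is added here is a choice of the $t_d$, in terms of the moments, that works under Carleman's condition alone.

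We also obtain the two results called main theorems in \cite{deJeu} (Theorems~\ref{thm:first} and~\ref{thm:second} below), and the following criteria, which are Theorems~1.1 and~1.3 there. The assumption in \cite{deJeu} that $\rho$ is of class $C^1$ is not needed.

\begin{theorem}\label{thm:radial}
Let $R>0$, and let $\rho\geq0$ be non-decreasing on $(R,\infty)$ with $\int_R^\infty\rho(s)s^{-2}\,ds=\infty$. Put $W(r)=1$ for $0\leq r\leq R$, and
\[
W(r)=\exp\int_R^r\frac{\rho(s)}{s}\,ds\qquad(r>R).
\]
Every measure $\mu$ on $\Rn$ with $\int W(|x|)\,d\mu(x)<\infty$ is determinate. For $1\leq p<\infty$, the polynomials are dense in $L_p(\mu)$, and so is $\trig$ whenever $S$ is somewhere dense.
\end{theorem}

\begin{definition}
Let $C$ be the cone of non-negative combinations of a basis of $\Rn$. A measure in $\measures$ supported in $C$ is \emph{$C$-determinate} if no other such measure has the same moments.
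\end{definition}

\begin{theorem}\label{thm:radialcone}
With $W$ and $C$ as above, every measure $\mu$ supported in $C$ with $\int W(\sqrt{|x|})\,d\mu(x)<\infty$ is $C$-determinate.
\end{theorem}

Section~\ref{sec:Carleman} contains the whole proof of the extended Carleman theorem, followed by a comparison with earlier proofs. Section~\ref{sec:qaw} introduces quasi-analytic weights. The integral criteria on $\Rn$ and on cones are proved in Sections~\ref{sec:Hamburger} and~\ref{sec:Stieltjes}. Section~\ref{sec:closing} notes that the product \eqref{eq:P} also proves the Denjoy--Carleman theorem.

Besides calculus and the standard inequalities for integrals, we use two textbook facts: a finite complex measure on $\Rn$ is determined by its Fourier transform, and, for $1\leq p<\infty$ with conjugate exponent $q$, a subspace of $L_p$ of a finite measure is dense if only the zero element of $L_q$ annihilates it.

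\section{The extended Carleman theorem}\label{sec:Carleman}

The theorem rests on the following pointwise inequality.

\begin{lemma}\label{lem:approx}
Let $M_0=1,M_1,M_2,\ldots$ be positive numbers such that
\[
M_m^2\leq M_{m-1}M_{m+1}\quad(m\geq1),\qquad \sum_{m=1}^\infty M_m^{-1/m}=\infty.
\]
For every $t\in\R$ and every integer $N\geq1$ there is a polynomial $P$ with
\begin{equation}\label{eq:approx}
|e^{itx}-P(x)|\leq\sum_{m=N}^\infty\frac{|x|^m}{2^mM_m}\qquad(x\in\R).
\end{equation}
\end{lemma}

\begin{proof}
The index $d$ will run through $1,2,4,8,\ldots$. Put $c_d=(M_d/M_{2d})^{1/d}$.

The ratios $M_{m-1}/M_m$ are non-increasing, hence so are their geometric means $M_m^{-1/m}$. By Cauchy's condensation test, the numbers $u_d=dM_d^{-1/d}$ have infinite sum. Now $4dc_d=u_{2d}^2/u_d\geq u_{2d}+(u_{2d}-u_d)$. Summing over $d\leq D$ gives at least $\sum_{d\leq D}u_{2d}-u_1$, so
\begin{equation}\label{eq:diverge}
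\sum_d dc_d=\infty.
\end{equation}

Let $G$ be a finite set of powers of two, with sum $m(G)$. Each $d\in G$ exceeds the sum $k$ of the smaller members of $G$. As the ratios are non-increasing, $c_d^d=M_d/M_{2d}\leq M_k/M_{k+d}$. These bounds telescope to
\begin{equation}\label{eq:telescope}
\prod_{d\in G}c_d^d\leq\frac1{M_{m(G)}}.
\end{equation}

By \eqref{eq:diverge} we can write $t=\sum_{d\in F}t_d$, where $F$ is a finite set of powers of two, all at least $N$, and the $t_d$ are real with $|t_d|\leq dc_d/(2e)$. Take $P(x)=\prod_{d\in F}T_d(it_dx)$. Taylor's formula and $d!\geq(d/e)^d$ give
\[
|T_d(it_dx)-e^{it_dx}|\leq\frac{|t_dx|^d}{d!}\leq\Bigl(\frac{c_d|x|}2\Bigr)^d.
\]
Write each factor of $P$ as $e^{it_dx}$ plus its error, and multiply out. The exponentials have modulus one and product $e^{itx}$, so by \eqref{eq:telescope}
\[
|P(x)-e^{itx}|\leq\sum_{\emptyset\neq G\subset F}\ \prod_{d\in G}\Bigl(\frac{c_d|x|}2\Bigr)^d
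\leq\sum_{\emptyset\neq G\subset F}\frac{|x|^{m(G)}}{2^{m(G)}M_{m(G)}}.
\]
The integers $m(G)$ are distinct and at least $N$, which proves \eqref{eq:approx}.
\end{proof}

We say that a real random variable $X$ is \emph{Carleman} if $\sum_{m\geq1}1/\|X\|_m=\infty$, where $\|X\|_m=(\E|X|^m)^{1/m}$. The terms of this series are non-increasing. A Carleman variable therefore has finite moments of all orders, and grouping the terms in blocks of length $k$ shows that, for each integer $k\geq1$,
\begin{equation}\label{eq:blocks}
X\text{ is Carleman}\quad\Longleftrightarrow\quad\sum_{m=1}^\infty\frac1{\|X\|_{km}}=\infty.
\end{equation}

\begin{theorem}[Extended Carleman theorem]\label{thm:Carleman}
Let $\mu\in\measures$, let $v_1,\ldots,v_n$ be a basis of $\Rn$, and put $s_j(m)=\int(v_j,x)^m\,d\mu(x)$. Assume that
\[
\sum_{m=1}^\infty s_j(2m)^{-1/2m}=\infty\qquad(j=1,\ldots,n).
\]
Then $\mu$ is determinate. For $1\leq p<\infty$, the polynomials are dense in $L_p(\mu)$, and so is $\trig$ whenever $S$ is somewhere dense.
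\end{theorem}

\begin{proof}
Rescaling $\mu$ multiplies the terms of the series by factors tending to $1$, so we may take $\mu$ to be a probability measure. By \eqref{eq:blocks}, each $X_j=(v_j,x)$ is then Carleman. We first show that
\begin{equation}\label{eq:claim}
\text{every $e_{i\lambda}$ is a limit of polynomials in $L_p(\mu)$.}
\end{equation}
Fix an integer $k\geq np$. If $X_j$ is not almost surely zero, then the numbers $M_m=\|X_j^m\|_k$ satisfy the hypotheses of Lemma~\ref{lem:approx}, by the Cauchy--Schwarz inequality and \eqref{eq:blocks}. Taking $L_k$-norms in \eqref{eq:approx} gives
\[
\|e^{itX_j}-P(X_j)\|_k\leq\sum_{m=N}^\infty2^{-m}=2^{1-N}.
\]
Thus $e^{itX_j}$ is a limit of polynomials in $L_k(\mu)$; this is trivial if $X_j=0$ almost surely. For $\lambda=\sum_j\lambda_jv_j$ we have $e_{i\lambda}=\prod_je^{i\lambda_jX_j}$. By H\"older's inequality, multiplication is continuous from $L_k(\mu)^n$ to $L_p(\mu)$, and \eqref{eq:claim} follows.

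\emph{Determinacy.} Suppose that $\nu\in\measures$ has the same moments as $\mu$. So does $\sigma=(\mu+\nu)/2$, and hence \eqref{eq:claim} holds for $\sigma$. For every polynomial $P$,
\[
\Bigl|\int e_{i\lambda}\,d\mu-\int e_{i\lambda}\,d\nu\Bigr|\leq2\int|e_{i\lambda}-P|\,d\sigma,
\]
and the right side can be made arbitrarily small. The Fourier transforms of $\mu$ and $\nu$ therefore agree, so $\mu=\nu$.

\emph{Density.} Let $q$ be conjugate to $p$. For $f\in L_q(\mu)$ put $\Phi(\lambda)=\int e_{i\lambda}f\,d\mu$. If $f$ annihilates the polynomials, then $\Phi=0$ by \eqref{eq:claim}, so $f=0$. Hence the polynomials are dense.

Suppose instead that $f$ annihilates $\trig$. Since $|x|^mf$ is integrable for all $m$, we may differentiate $\Phi$ under the integral sign any number of times. As $\Phi$ vanishes on $\overline S$, all its derivatives vanish at an interior point $a$ of $\overline S$. This says that $e_{ia}f$ annihilates the polynomials, so again $f=0$.
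\end{proof}

We now compare this argument with the earlier ones known to us, which follow two routes.

The first, taken in \cite{deJeu}, bounds all derivatives of a Fourier transform and applies the Denjoy--Carleman theorem. That theorem has elementary proofs by Bang \cite{Bang} (see also \cite{NSV}) and Cohen \cite{Cohen}, which propagate estimates for many derivatives at once along an interval. One must then still pass to $n$ variables and verify the derivative bounds. Koehler and Wu \cite{KW} have recently made this route quantitative in $L_2$ by complex analysis.

The second route obtains determinacy from Jacobi matrices and Carleman's inequality \cite{Akhiezer}, or from quasi-analytic vectors \cite{Nussbaum}; see \cite{Schmudgen} for a modern account. The full theorem is then assembled with the help of \cite{BC} and \cite{Petersen}, as explained in \cite[Section~2]{deJeu}. Henrion's recent proof of density in $L_2$ \cite{Henrion} takes the multidimensional determinacy theorem as given.

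In the proof above, the expansion of one finite product replaces the quasi-analyticity theorem or the spectral theory. It supplies the approximating polynomials themselves, so the single statement \eqref{eq:claim} handles determinacy and density for all $n$ and $p$.

Several ingredients have precedents. The closest is the product in \cite{BLMT}, described also in \cite[Section~1.3]{Narayanan}. It uses equal pieces $t_d$ to approximate the real exponential near the origin with slow exponential growth elsewhere, for an application to quantum Hamiltonian learning. Taking Taylor steps whose lengths are governed by ratios of the $M_m$ is the idea behind the real-variable proofs of the Denjoy--Carleman theorem, and \eqref{eq:diverge} is a dyadic substitute for Carleman's inequality. Multiplying one-variable approximants by H\"older's inequality goes back to Petersen \cite{Petersen}. The last paragraph of the proof is the argument of \cite{deJeu}, where the implication it establishes is credited to Berg.

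\section{Quasi-analytic weights}\label{sec:qaw}

We recall the definition from \cite{deJeu}. The classification of these weights and the existence of smooth majorants, which \cite{deJeu} quotes from \cite{deJeu2}, will not be used.

\begin{definition}
A \emph{weight} is a bounded function $w:\Rn\to[0,\infty)$. It is \emph{quasi-analytic with respect to the basis} $v_1,\ldots,v_n$ if the numbers
\[
A_j(m)=\sup_{x\in\Rn}|(v_j,x)|^mw(x)
\]
satisfy $\sum_{m\geq1}A_j(m)^{-1/m}=\infty$ for every $j$. It is \emph{quasi-analytic} if this holds for some basis.
\end{definition}

For the radial criteria we need one family of examples. The verification is the classical comparison of a series with a logarithmic integral; compare \cite[Chapter~IV]{Koosis}.

\begin{proposition}\label{prop:radial}
For $W$ as in Theorem~\ref{thm:radial}, the weight $1/W(|x|)$ is quasi-analytic with respect to every basis of $\Rn$.
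\end{proposition}

\begin{proof}
The function $\rho$ is unbounded, so $r_m=\inf\{s>R:\rho(s)\geq m\}$ is finite. We have $W(r)\geq(r/r_m)^m$ for all $r\geq0$: for $r\leq r_m$ because $W\geq1$, and for $r>r_m$ because $\rho\geq m$ on $(r_m,r)$. Hence $A_j(m)^{1/m}\leq|v_j|r_m$. Finally,
\[
\sum_{m=1}^\infty\frac1{r_m}=\int_R^\infty\frac{\#\{m\geq1:r_m\leq s\}}{s^2}\,ds\geq\int_R^\infty\frac{\rho(s)-1}{s^2}\,ds=\infty.\qedhere
\]
\end{proof}

\section{Integral criteria for determinacy}\label{sec:Hamburger}

As in \cite{deJeu}, weights are linked to moments by a one-line estimate.

\begin{lemma}\label{lem:weight}
Let $w$ be a measurable weight, quasi-analytic with respect to $v_1,\ldots,v_n$. If $Z$ is a random vector with $K=\E[1/w(Z)]<\infty$, then each $(v_j,Z)$ is Carleman.
\end{lemma}

\begin{proof}
Almost surely $w(Z)>0$ and $|(v_j,Z)|^m\leq A_j(m)/w(Z)$. Therefore $\|(v_j,Z)\|_m\leq(1+K)A_j(m)^{1/m}$.
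\end{proof}

\begin{theorem}[{First main theorem; \cite[Theorem~4.1]{deJeu}}]\label{thm:first}
Let $w$ be a measurable quasi-analytic weight and $\mu$ a measure on $\Rn$ with $\int w^{-1}\,d\mu<\infty$. Then $\mu$ is determinate. For $1\leq p<\infty$, the polynomials are dense in $L_p(\mu)$, and so is $\trig$ whenever $S$ is somewhere dense.
\end{theorem}

\begin{proof}
Since $w$ is bounded, $\mu$ is finite, and we normalize it to have mass one. By Lemma~\ref{lem:weight}, the functions $(v_j,x)$ are Carleman for some basis $v_1,\ldots,v_n$. In particular $\mu\in\measures$, and by \eqref{eq:blocks} Theorem~\ref{thm:Carleman} applies.
\end{proof}

Theorem~\ref{thm:radial} is the case $w(x)=1/W(|x|)$, by Proposition~\ref{prop:radial}.

\section{Determinacy in the sense of Stieltjes}\label{sec:Stieltjes}

Let $C$ be the cone generated by a basis $v_1,\ldots,v_n$, with dual basis $v_1',\ldots,v_n'$. For $x\in C$ write $x_j=(v_j',x)\geq0$ and $\phi(x)=\sum_j\sqrt{x_j}\,v_j$. We reduce to Theorem~\ref{thm:Carleman} by the usual symmetrization, as in \cite[Theorem~5.1]{deJeu}, here phrased with random signs.

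\begin{theorem}\label{thm:cone}
Let $\mu\in\measures$ be supported in $C$. If
\[
\sum_{m=1}^\infty\Bigl(\int_Cx_j^m\,d\mu\Bigr)^{-1/2m}=\infty\qquad(j=1,\ldots,n),
\]
then $\mu$ is $C$-determinate.
\end{theorem}

\begin{proof}
Normalize $\mu$ to have mass one. Let $x$ have law $\mu$, let $\varepsilon_1,\ldots,\varepsilon_n$ be independent fair signs, independent of $x$, and put $Y=(\varepsilon_1\sqrt{x_1},\ldots,\varepsilon_n\sqrt{x_n})$. The moment $\E\prod_jY_j^{\alpha_j}$ is zero if some $\alpha_j$ is odd, and is $\int\prod_jx_j^{\alpha_j/2}\,d\mu$ otherwise. Thus the moments of $\mu$ determine those of $Y$. These determine the law of $Y$, by Theorem~\ref{thm:Carleman}. That law in turn determines $\mu$, because $x=\sum_jY_j^2v_j$.
\end{proof}

By \eqref{eq:blocks}, a probability measure on $C$ satisfies the hypotheses of Theorem~\ref{thm:cone} exactly when every $\sqrt{x_j}$ is Carleman.

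\begin{theorem}[{Second main theorem; \cite[Theorem~5.2]{deJeu}}]\label{thm:second}
Let $w$ be a measurable weight, quasi-analytic with respect to $v_1',\ldots,v_n'$. Every measure $\mu$ supported in $C$ with $\int_C(w\circ\phi)^{-1}\,d\mu<\infty$ is $C$-determinate.
\end{theorem}

\begin{proof}
Again $\mu$ is finite and may be normalized. Lemma~\ref{lem:weight}, applied to $Z=\phi(x)$, shows that each $(v_j',Z)=\sqrt{x_j}$ is Carleman.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radialcone}]
Since $W\geq1$, we may normalize $\mu$. Proposition~\ref{prop:radial} and Lemma~\ref{lem:weight}, both in dimension one, show that $\sqrt{|x|}$ is Carleman. So is each $\sqrt{x_j}$, because $x_j\leq|v_j'|\,|x|$.
\end{proof}

\section{Closing remark}\label{sec:closing}

The product \eqref{eq:P} also proves the uniqueness part of the Denjoy--Carleman theorem in its logarithmically convex form. Let $(M_m)$ be as in Lemma~\ref{lem:approx}, and let $f\in C^\infty(\R)$ satisfy $\sup|f^{(m)}|\leq M_m$ and $f^{(m)}(0)=0$ for all $m\geq0$. Given $t$ and $N$, choose $F$ and the $t_d$ as in the proof of that lemma.

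Write $\partial$ for differentiation and $\tau_sg(x)=g(x+s)$. By Taylor's formula, $T_d(t_d\partial)=\tau_{t_d}+R_d$, where $\sup|R_dg|\leq(c_d/2)^d\sup|g^{(d)}|$. All these operators commute with each other and with $\partial$. The function $\prod_{d\in F}T_d(t_d\partial)f$ is a finite combination of derivatives of $f$, so it vanishes at $0$. Multiplying out and using \eqref{eq:telescope}, we get
\[
|f(t)|\leq\sum_{\emptyset\neq G\subset F}M_{m(G)}\prod_{d\in G}(c_d/2)^d\leq2^{1-N}.
\]
Since $t$ and $N$ are arbitrary, $f=0$.

\end{document}
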